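# Two tokens suffice for limit-average automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boker and Lehtinen asked whether the two-token game characterises history-determinism of limit-average (mean-payoff) automata. We prove that it does, for exact values and for every strict or non-strict threshold. History-determinism of these automata is decidable in polynomial time, and a history-deterministic automaton can be determinised without adding states. Their threshold letter games are determined, and being good for games is decidable. As a by-product, deciding bounded-regret determinisability of max-plus automata drops from EXPTIME to polynomial time.

## 1. The problem and the results

### Definitions

An automaton A has n states, an initial state ι, and finitely many transitions. Each transition carries a letter and a real weight in [−W,W], where W ≥ 1. Every state has a transition on every letter. In algorithmic statements, weights are rationals written in binary.

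For a run ρ, let ρ(t) be the sum of its first t weights. Its value Val(ρ) is liminf ρ(t)/t in a *LimInfAvg* automaton and limsup ρ(t)/t in a *LimSupAvg* automaton. Everything below covers both. Let A^q(w) be the supremum of the values of the runs from q on w.

We compare values in three *modes*, each given by a total preorder ⊒:

- **exact:** α ⊒ β means α ≥ β;
- **≥θ:** α ⊒ β means that β ≥ θ implies α ≥ θ;
- **>θ:** α ⊒ β means that β > θ implies α > θ.

In each round of the *letter game* from q, Adam picks a letter and Eve moves her token along a transition on that letter. She wins if her run ρ on the resulting word w satisfies Val(ρ) ⊒ A^q(w). A winning strategy for her is a *resolver*. The automaton is *history-deterministic* (HD) in a mode if ι has a resolver. The exact mode is the standard notion of history-determinism.

In the *k-token game* G_k, Adam also has k tokens, which he moves after Eve in each round. She wins if Val(ρ) ⊒ Val(ρ′) for each of his runs ρ′. Unless stated otherwise, all tokens start at ι.

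### Previous results

The game G₂ characterises history-determinism for Büchi automata [BK18], coBüchi automata [BKLS20], and all parity automata [LP25]. Boker and Lehtinen [BL23] proved token characterisations for Inf, Sup, LimInf, LimSup and discounted-sum automata. They left limit-average automata open and singled out this case as particularly interesting. To my knowledge, even decidability was unknown.

In [BL21] they showed that being good for games is equivalent to being HD in mode ≥θ for every real θ, provided the threshold letter games are determined. They left that determinacy open for LimInfAvg and LimSupAvg.

Hunter, Pérez and Raskin [HPR] measure an online run by its *regret* against the best alternative run on the same word. For limit-average automata, they prove it undecidable whether a given positive regret bound can be met. For max-plus automata on finite words, Filiot et al. [FJLPR17] decide in EXPTIME whether some finite regret bound can be met.

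### New results

**Theorem 1.** In every mode, a limit-average automaton is HD if and only if Eve wins G₂. The answer is the same for LimInfAvg and LimSupAvg.

**Theorem 2.** Exact history-determinism is decidable in polynomial time. If A is HD, one can compute in polynomial time an equivalent deterministic automaton with at most n states, and a resolver with at most n memory states.

**Theorem 3.** The letter games of nondeterministic limit-average automata are determined in every mode. History-determinism for a given rational threshold is in NP. Being good for games is decidable, in Π₂ᵖ.

**Theorem 4.** Whether a max-plus automaton is r-regret determinisable for some r is decidable in polynomial time.

I do not claim that the complexity bounds in Theorem 3 are optimal. The algorithm of Theorem 2 never solves a general mean-payoff game.

### Method

Like [HPR], we study nondeterminism through regret. We use games on the difference between Eve's weight and that of an alternative run. The *regret* of a strategy on a finite word u is the weight of the heaviest run on u minus the weight of the strategy's run. A strategy of bounded regret is a resolver in every mode.

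The main new step is to amplify regret. In a strongly connected automaton, an alternative run can rejoin Eve's run at bounded cost. A large finite regret can therefore be collected repeatedly, until it changes the limit average.

## 2. Tools

We use freely that Val is prefix-independent, monotone, positively homogeneous, and unaffected by bounded changes to ρ(t). By shifting weights, we assume θ = 0 until Section 7.

A cycle is a nonempty closed walk, and SCC means strongly connected component. The *graph* of a positional strategy has configurations (tuples of token positions) as vertices and the possible rounds as edges. On a path in such a graph, **a** is Eve's total weight and **b** is Adam's.

**Cycle decomposition.** A path in an N-vertex graph decomposes into simple cycles and fewer than N further edges. So a linear inequality valid on all cycles holds on all paths up to an additive constant.

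**Mean-payoff games [EM79].** A finite arena with edge weights g splits into two regions. On one, Eve has a positional strategy under which all reachable cycles have g ≥ 0. On the other, Adam has a positional strategy under which all reachable cycles have g < 0.

**Safe edges.** In a graph without positive cycles, call an edge *safe* if it lies on a zero-weight cycle. A cycle has weight zero if and only if all its edges are safe. For the nontrivial direction, complete each edge to a zero cycle. The completing paths, concatenated in reverse order, form a closed walk of the opposite weight, so both weights are zero.

**Markov decision processes [Put94, Ch. 9].** A finite MDP has a positional policy that maximises liminf 𝔼[ρ(t)]/t from every state, among all strategies. Such a policy is computable in polynomial time by linear programming.

**Concave objectives [Kop06].** Let U be prefix-independent and closed under interleaving two of its sequences. On a finite arena, Eve has one positional strategy that avoids U from every vertex from which she can avoid U.

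The next lemma applies this theorem much as [VCD+15] does.

**Lemma 5.** Consider G₁ with Eve restricted to a set T of transitions, losing if she is stuck. She has a positional strategy σ on her winning region such that, for each SCC H of its graph, there is λ_H ≥ 0 for which all cycles of H satisfy

  a ≥ b (exact),  a ≥ λ_H·b (mode ≥0),  λ_H·a ≥ b (mode >0).  (1)

Conversely, a positional strategy that is never stuck and satisfies (1) is winning. In particular, the winning region is the same for LimInfAvg and LimSupAvg.

*Proof.* The converse holds by cycle decomposition, since every play eventually stays in one SCC.

For the first claim, restrict the arena to Eve's winning region. Define U by:

- exact: liminf (b−a)/t > 0;
- mode ≥0: limsup a/t < 0 and liminf b/t ≥ 0;
- mode >0: limsup a/t ≤ 0 and liminf b/t > 0.

Eve loses every play in U, so she can avoid U. The set U is prefix-independent and closed under interleaving, so a positional σ avoids it. In the exact mode this gives (1).

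In the other modes, take a nonzero, nonnegative combination of the simple cycles of H, with coefficients x_i. Its mean weights are the limit averages of a play: for k = 1, 2, …, visit the cycles in turn and traverse the i-th one ⌊kx_i⌋ times. So no such combination has a < 0 ≤ b in mode ≥0, or a ≤ 0 < b in mode >0. Farkas' lemma gives λ_H. ∎

Write p ⪰ q if Eve wins this game with her token at p and Adam's at q. The relation is transitive, by composing strategies through a private intermediate token. Let T^p(w) be the supremum of the values of T-runs from p on w. Then

  p ⪰ q implies T^p(w) ⊒ A^q(w) for all w.  (2)

Only mode ≥0 needs comment. There, by (1), σ answers a run of value at least −ε with one of value at least −ε·max λ_H. So the suprema compare as claimed.

## 3. Reduction to strongly connected automata

Call a set T of transitions a *core* if the associated relation ⪰ satisfies:

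- (C1) ι ⪰ ι;
- (C2) if T contains a transition from p to p′ on x, then p′ ⪰ q for every x-successor q of p in A.

This is a form of the Joker game of [KS15]. We prove

  HD ⇒ Eve wins G₂ ⇒ A has a core ⇒ HD.

The first implication is immediate. By Lemma 5, cores do not depend on the choice of liminf or limsup. So these implications prove Theorem 1.

The second implication follows the pruning idea of [LP25].

**Lemma 6.** If Eve wins G₂, then A has a core.

*Proof.* Write Win(p;q,r) if Eve wins G₂ from p against tokens at q and r. Let T contain a transition from p to p′ on x when Win(p′;q,r) holds for all x-successors q, r of p.

We claim that Win(p;p,p) and Win(p;p,q) together imply p ⪰ q. Both (C1) and (C2) follow from this claim.

As in [BK18], Eve wins G₃ from p against (p,p,q). A private token plays against Adam's first two tokens. Her real token plays against the private token and Adam's third.

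She uses this strategy in G₁, pretending that the first two tokens copy her own moves. After each of her moves, Adam could instead send these two tokens to any successors of her previous state, and she would still win. By prefix-independence, each of her moves is in T. ∎

Now fix a core T and consider the states reachable from ι through T. On these states ⪰ is reflexive, so each has a T-transition on every letter. Write p ~ q if p ⪰ q ⪰ p.

Suppose p ~ q, and let p′ and q′ be their T-successors on the same letter. Eve's winning move from (p,q) reaches some p″ ⪰ q′, and p′ ⪰ p″ by (C2). By symmetry, p′ ~ q′. Thus the classes of ~ form a deterministic automaton R.

Let S be an SCC of R that contains a cycle. A word is *admissible* from a class of S if it keeps R inside S. Consider the states whose classes lie in S, with the T-transitions between them, and let C be a bottom SCC of this graph. Then:

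- every T-run from C on an admissible word stays in C;
- C meets every class of S;
- inside C, the strategy σ wins G₁ from every pair p ~ q and satisfies (1).

In games on C, all tokens use transitions of C and Adam plays only admissible words.

**Proposition 7.** Some state of C has a resolver in C.

Sections 4 and 5 prove this. First we show that it suffices.

*Proof that a core implies HD.* What remains of a resolver after a finite word is again a resolver. Hence every class κ of S contains a state p_κ of C with a resolver in C.

Eve uses only T-transitions. Whenever R starts in or enters such an SCC S, at a class κ, she starts a private token at p_κ and moves it by its resolver. While R stays in S, her real token plays σ against the private token. Otherwise she takes any T-transition.

Write w = uw′, where u ends when R enters its last SCC, at class κ. Every state q reached by a T-run on u lies in κ. By (2), Eve's run ρ satisfies

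  Val(ρ) ⊒ C^{p_κ}(w′) = T^{p_κ}(w′) ⊒ max_q T^q(w′) = T^ι(w) ⊒ A^ι(w).  (3)

So her strategy is a resolver. ∎

### Delaying and catching

In the *d-delayed* game G₁, Adam announces his transition on the i-th letter only at the end of round i+d. The next lemma is the lookahead argument of [AJP24].

**Lemma 8.** Let ξ be a strategy of Eve in G₁ from (p,p). In the d-delayed game she has a strategy such that every play admits runs e₀, …, e_{d+1} from p with the following properties: e₀ is her run, e_{d+1} is Adam's, and each pair (e_j, e_{j+1}) is consistent with ξ.

In particular, taking ξ = σ, she wins every delayed game on C from (p,p).

*Proof.* For j ≤ d, token e_j processes letter i in round i+j, playing ξ against e_{j+1}. Within a round, the tokens move in the order e_d, …, e₀. Token e_j needs only the moves of e_{j+1} on letters before i, and these have already been made. ∎

Let δ(p,z) be the set of states reachable in C from p on z.

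**Lemma 9 (catching).** There is a constant Z with the following property. If p and q are reachable in C from a common state on a common word, then some admissible word z of length at most Z satisfies δ(p,z) ⊆ δ(q,z).

*Proof.* Go from q to the common state, then read the common word. This gives a word y with p, q ∈ δ(q,y). The sets Y_k = δ(q,y^k) increase, and Y_{k+1} is determined by Y_k. Hence Y_n = Y_{n+1}. Since p ∈ Y₁, we get δ(p,yⁿ) ⊆ Y_{n+1} = δ(q,yⁿ). There are finitely many pairs (p,q), which gives Z. ∎

So on the *catching word* z, a sufficiently delayed token at q can reach whichever state a token at p reaches. The difference between their weights changes by at most 2WZ.

## 4. Proposition 7 in the exact mode

Consider the MDP on C in which an admissible letter is drawn uniformly and Eve then chooses a transition. Let π be an optimal positional policy, and let P be a recurrent class of π.

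**Claim.** From every p ∈ P, the policy π has regret at most 2WZ on every admissible word.

*Proof.* Suppose a run from p beats π by more than 2WZ. Extend both runs by a catching word so that they meet, and then follow π back to p. We obtain a word y labelling two cycles at p: the cycle of π, and a strictly heavier cycle γ.

Play the |y|-delayed game from (p,p) with random letters. Adam's token follows π, except that it takes γ whenever it is at p, is not already traversing γ, and the next letters spell y.

Almost surely, the times at which π is at p and y comes next have positive frequency. Adam uses at least a 1/|y| fraction of them. So his expected average weight strictly exceeds that of π.

By Lemma 8 and (1), Eve keeps her weight above Adam's minus a constant. Her moves depend only on the letters already drawn, so they form a strategy in the MDP. This contradicts the optimality of π. ∎

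This proves Proposition 7 in the exact mode, and also gives the following.

**Corollary 10.** An automaton that is HD in the exact mode has an equivalent deterministic automaton.

*Proof.* Take the set P for each S, and one state from each class lying on no cycle of R. Each P meets every class of its S. Start in a chosen state in the class of ι. Follow π while R stays in S. On any other letter, move with weight 0 to a chosen state in the next class.

The value on w is C^p(w′) for some p in the class κ of (3). By (2), equivalent states q have the same function T^q, and T^ι = A^ι. So this value is A^ι(w). ∎

## 5. Proposition 7 in the threshold modes

Consider the mean-payoff game on C in which Adam picks letters, Eve picks transitions, and g is her weight. Call a state *solvent* if it lies in Eve's region.

In mode ≥0, a solvent state has a resolver. In mode >0, every strategy is a resolver if C has no positive cycle. Three cases remain.

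### 5.1 Either mode, with a positive cycle and no solvent state

We show that some state has a strategy of bounded regret. Suppose not, and put K = 4WZ + 5nW + W + 2.

Keeping the regret at most K is a finitely branching safety game, which Eve loses from every state. By König's lemma, Adam can force regret above K within a bounded number of rounds.

Let μ > 0 be the maximum cycle mean of C. Every path of length m weighs at most μm + nW. From every state there is a *best path*, which goes to a simple cycle of mean μ and loops there. Its prefix of length m weighs at least μm − 4nW.

Adam plays a delayed game from some (p,p) by repeating the following phase. Weights are counted from the start of the phase.

1. He catches Eve's token, using Lemma 9.
2. He forces regret above K, and his token takes a heaviest run on the word played.
3. He follows a best path until his weight is at least WZ+1.
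4. He catches Eve's token again. His weight is still at least 1.
5. He plays his winning mean-payoff strategy and copies Eve's transitions, until his weight is at most W+1.

Each step has bounded length. For step 5 this holds because no state is solvent. So phases have length at most some d, and delay d lets Adam make all these choices.

His lead over Eve grows by more than K in step 2. It drops by at most 2WZ in each of steps 1 and 4, drops by at most 5nW in step 3, and is unchanged in step 5. So he ends the phase with lead at least W+2 and weight in [1, W+1].

Thus each phase gives Adam at least 1 and Eve at most −1. His value is positive and hers is negative, contradicting Lemma 8.

### 5.2 Mode ≥0, with no positive cycle

View C as a coBüchi automaton with any initial state p. A run is accepting if it eventually uses only safe transitions. Inadmissible letters lead to a rejecting sink.

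The strategy σ wins the coBüchi one-token game from every pair of equivalent states. Otherwise its graph would contain a cycle on which Adam uses only safe transitions and Eve does not. That cycle has b = 0 and a < 0, contradicting (1).

By [LP25, Theorem 3.2], a coBüchi automaton is HD if Eve wins the one-token game from every pair of states reachable on a common word. So there is a coBüchi resolver τ. Since the coBüchi letter game is ω-regular, we may take τ to have finite memory.

Form the product of τ with an arbitrary second run of C from p, and consider a reachable cycle with b = 0. Repeating it gives an accepted word. So τ uses only safe transitions on it, and a = 0.

All other simple cycles have b < 0. Hence some Λ > 0 satisfies a ≥ Λb on all reachable cycles. The run of τ on w therefore has value at least Λ·C^p(w), so τ is a resolver in mode ≥0.

### 5.3 Mode >0, with a positive cycle and a solvent state r

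Choose η ∈ (0,1] such that every nonzero sum of at most 2n³ weights has absolute value at least η. Put Λ = 3Wn³/η. In G₂, let b be the sum of the weights of Adam's two tokens. Every simple cycle of configurations of G₁ or G₂ then satisfies:

  if Λa ≥ b, then a ≥ 0;
  if Λa < b, then either a ≤ −η, or a = 0 and b ≥ η.  (4)

**Step 1.** *There are a nonempty set X of states and a positional G₁ strategy ξ such that, from every (p,q) with p ∈ X and q ~ p, the strategy keeps Eve in X and all reachable cycles satisfy Λa ≥ b.*

Let X₀ be the set of states of C. Let X_{i+1} consist of those p ∈ X_i such that, for every q ~ p, Eve wins from (p,q) the mean-payoff game with g = Λa−b in which leaving X_i loses. If the sequence has a nonempty limit, that limit is X.

Suppose instead that X_n is empty. We construct a win for Adam in a delayed game from (r,r), contradicting Lemma 8.

*Constants.* Since r is solvent, there is c₀ ≥ 0 such that every admissible finite word has a run from r of weight at least −c₀. Using the positive cycle, choose for every state a *return path* to r of weight at least c₀+1. Let ℓ bound their lengths. Put c₁ = (n²+1)W and M = nc₁ + Wℓ.

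*Attacks.* An attack consists of stages. A stage starts with Eve at some p ∈ X_i∖X_{i+1}. Adam places an imaginary token at a state q ~ p from which he wins the game for X_i, and plays his positional winning strategy.

If Eve's weight in the stage drops to −M or below, the attack ends. Otherwise, if she leaves X_i, a new stage begins. An attack has at most n stages, and the last may be infinite.

Apart from the last round of a stage, its simple cycles fall under the second line of (4). So Eve's weight in the stage stays in [−M−W, c₁]. The decomposition of any segment of the stage therefore has only boundedly many cycles with a ≤ −η, and all its other cycles have b ≥ η. Hence the imaginary token gains at least ηm/n² − O(1) on every segment of length m.

*The bold run.* Starting at r, answer the imaginary token of each stage using σ. Call the resulting run *bold*.

In each stage this σ-play visits at most n² SCCs. On a segment of length m within an SCC H, (1) shows that λ_H times the bold run's gain is at least ηm/n² − O(1). If λ_H = 0, this bounds m. So there are ε > 0 and c₂, independent of the play, such that the first m steps of the bold run weigh at least 2εm − c₂. Fix a positive integer d ≥ c₂/ε.

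*Adam's strategy.* In the d-delayed game he repeats the following phase, which starts with his real token at r. He plays an attack. If it lasts at most d rounds, his token takes a run of weight at least −c₀. Otherwise it takes the bold run. The delay tells him in time which case applies. If the attack ends, he follows a return path.

Put ε′ = min(ε, 1/(d+ℓ)). A completed phase of length m gives Adam at least ε′m, and a length-m prefix of a phase gives him at least ε′m − O(1). A completed phase gives Eve at most nc₁ − M + Wℓ = 0, and a prefix gives her at most M.

So his value is positive and hers is not. This proves Step 1.

By (4), there is c > 0 such that all segments of ξ-plays satisfy a ≥ −c and Λa ≥ b−c. Fix p ∈ X. Let f(t) be the weight of a heaviest run from p on the first t letters.

**Step 2.** *For every L ≥ 1, Eve has a letter-game strategy from p whose run ρ_L satisfies, for a constant c_L and all t,*

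  ρ_L(t) ≥ −c and Λ^{L+2}·ρ_L(t) ≥ f(t) − ct/L − c_L.  (5)

Cut the word into blocks of length L. For each block, choose a heaviest path on it that starts anywhere in the current class within C. Let e be the run from p that answers these paths using ξ. It stays in X, so ξ applies at the start of every block.

After k blocks, the chosen paths together weigh at least f(kL). Hence Λ·e(kL) ≥ f(kL) − ck.

The run e can be produced with delay L. Apply Lemma 8 with ξ, treating e as Adam's run, and let ρ_L = e₀. Each of the L+1 links satisfies Λ·e_j(t) ≥ e_{j+1}(t) − c, and e₀(t) ≥ −c. This gives (5).

**Step 3.** *Eve wins the mean-payoff game with g = Λa−b on the arena of G₂ from (p,p,p).*

Otherwise let Adam play a positional winning strategy, and let Eve produce ρ_L for some L > 2cn³/η. By (4), no cycle has a > 0, so ρ_L is bounded above.

Since ρ_L ≥ −c, only boundedly many cycles in the decomposition of any prefix have a ≤ −η. So Adam's two tokens together gain at least ηt/n³ − O(1), and f(t) ≥ ηt/(2n³) − O(1). Now (5) makes ρ_L unbounded above, a contradiction.

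**Step 4: the resolver.** Run tokens h₁, h₂, … from p. Token h_k plays the positional strategy of Step 3 against ρ_k and h_{k+1}. This is well defined by induction on rounds, because a move depends only on the current letter and on the positions at the start of the round.

By (4) and (5), all these runs have weights bounded below. Therefore

  Λ·h_k(t) ≥ max(ρ_k(t), h_{k+1}(t)) − O(1).

Suppose some run on w has positive value, and choose L with c/L below that value. By (5), Val(ρ_L) > 0. Then h_L, h_{L−1}, …, h₁ all have positive value. So the strategy producing h₁ is a resolver.

This completes the proofs of Proposition 7 and Theorem 1. ∎

## 6. The polynomial-time algorithm

We prove Theorem 2, working in the exact mode. Call a state *good* if it has a resolver. For a good p with a fixed resolver, let p_u be the state that the resolver reaches on u. Prefix-independence gives:

**(P1)** The state p_u is good and A^{p_u}(w) = A^p(uw). Every q reachable from p on u satisfies A^q ≤ A^{p_u}.

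**(P2)** Given a state s of a deterministic automaton D, we can test in polynomial time whether A^q ≤ D^s, and whether q is good with A^q = D^s.

To see this, weight A×D by the A-weight minus the D-weight. The first condition holds exactly when no positive cycle is reachable from (q,s). Given that, the second holds exactly when Eve wins the mean-payoff game on this product.

As there are no reachable positive cycles, a positional strategy wins exactly when all its cycles use only safe edges. So this is a coBüchi game, solvable in polynomial time. A positional winning strategy is a resolver with memory D. Its weight stays within a constant of the weight of D, and it has bounded regret.

### One iteration

We maintain a deterministic automaton D, initially empty. A state q of A is *solved* if it is good and A^q = D^s for some state s of D. The invariant is that D has at most as many states as A has solved states. Using (P2), compute

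  Up(q) = {s : A^q ≤ D^s},  lab(q) = −2|Up(q)| + [q is solved],

where the bracket is 1 or 0. A state is solved exactly when its label is odd.

**(P3)** If p is good and A^q ≤ A^p, then lab(q) ≤ lab(p). If the labels are equal and odd, then A^q = A^p.

Indeed, Up(p) ⊆ Up(q), and strict inclusion gives lab(q) < lab(p). If the sets are equal and q is solved by s, then A^p ≤ D^s = A^q. So the functions are equal and p is solved too.

Compute the greatest relation ≽ such that p ≽ q implies both of the following:

- lab(p) ≥ lab(q);
- for every letter x, some x-successor p′ of p satisfies p′ ≽ q′ for all x-successors q′ of q.

This relation is transitive. *Keep* a transition from p to p′ on x if p′ ≽ q′ for all x-successors q′ of p. All kept x-successors of a state have the same label.

By (P1) and (P3), p ≽ q holds whenever p is good and A^q ≤ A^p. In particular, resolvers use only kept transitions.

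**(P4)** Let p be good, and let a kept path from p on u end in q. Then q has a kept transition on every letter. Moreover, q is solved exactly when p_u is, and in that case A^q = A^{p_u}.

Indeed, p_u ≽ q by (P1). We also have q ≽ p_u, by induction on u: some x-successor of q is ≽ p_{ux}, and every kept x-successor is ≽ that one. So q ≽ q and lab(q) = lab(p_u). Now apply (P3).

Call a letter x an *exit* of an unsolved state q unless q has a kept x-transition to an unsolved state. Form an MDP on the unsolved states: a non-exit letter is drawn uniformly, and Eve chooses a kept transition. States with only exits are absorbing, with weight 0. Compute an optimal positional policy π.

Extend D to a deterministic automaton D′ by adding the unsolved states of A:

- on a non-exit letter, follow π;
- on an exit with a kept transition to a solved state q′, move with weight 0 to a state of D with function A^{q′};
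- define all remaining transitions as zero-weight self-loops.

By (P4), the third rule is never used on a run from a good state. From any added state q on such a run, Eve can achieve D′^q online in A. She follows π until the first exit, takes the kept transition, and then uses a resolver of the solved state.

**Lemma 11.** If some good state is unsolved, then some unsolved good state q satisfies A^q = D′^q.

*Proof.* If an unsolved good state has only exits, it qualifies by (P1) and (P4). So assume there is no such state, and fix an unsolved good p.

By Corollary 10, some deterministic automaton F computes A^p. Fix the resolver for p that (P2) gives for F.

By (P4), the exits after a kept path from p on u are those of p_u. So no absorbing state is reached, and the random word has the same distribution under all strategies. The resolver is one of these strategies. Hence the expected average weight of π from p is at least that of F.

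Consider the product Markov chain of π and F, weighted by the π-weight minus the F-weight. No reachable cycle is positive, since F computes A^p. The expected average is nonnegative, so every reachable recurrent class has stationary mean zero.

The stationary flow of such a class is a positive combination of cycles covering all its edges. So all its edges are safe, and all its cycles have weight zero.

Take (q,s) in such a class, reached on a word u. On words without exits, D′^q and F^s agree, because their weights differ by a bounded amount. On words with an exit, they agree by (P4). Thus

  D′^q = F^s = A^{p_u} ≥ A^q.

Eve achieves D′^q online from q. So q is good and A^q = D′^q. ∎

### Termination

Use (P2) to test each unsolved q against its copy in D′. If some q passes, add to D all states of D′ reachable from q.

Each newly added state q′ is reached from q by a path of A, say on u. Hence D′^{q′}(w) = A^q(uw) ≥ A^{q′}(w). Eve achieves D′^{q′} online, so q′ becomes solved. This preserves the invariant.

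After at most n successful iterations, no state passes. By Lemma 11, all good states are then solved. So A is HD exactly when ι is solved. In that case D is the required deterministic automaton, and (P2) gives the resolver.

All weights of D are weights of A or zero, so every iteration takes polynomial time. This proves Theorem 2. ∎

The resolver we obtained has bounded regret. Hence:

**Corollary 12.** A is HD in the exact mode if and only if Eve has a strategy of bounded regret on finite words. Finite memory then suffices.

## 7. Consequences

### Proof of Theorem 3

*Determinacy.* The game G₂ has a Borel winning condition, so it is determined [Mar75]. If A is not HD, then Adam wins G₂ by Theorem 1. He wins the letter game with the same strategy, moving his two tokens privately.

By the result of [BL21] quoted in Section 1, A is therefore good for games exactly when it is HD in mode ≥θ for every real θ.

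*One threshold.* By Section 3, it suffices to find a core. Guess T and a positional strategy, defined on a set of configurations that is closed under its moves and contains the pairs required by (C1) and (C2). By Lemma 5, it remains to check (1) in every SCC H.

This is a linear program in λ_H ≥ 0 and a potential h on H. In mode ≥0, each edge gives the constraint

  a − λ_H·b + h(source) − h(target) ≥ 0.

In mode >0, replace a − λ_H·b by λ_H·a − b. So the problem is in NP.

*All thresholds.* The graph of a certificate does not depend on θ. Let K_H be the convex hull of the pairs of mean weights (Eve's, Adam's) of the simple cycles in H. By Farkas' lemma, H violates (1) in mode ≥θ exactly when some (α,β) ∈ K_H satisfies α < θ ≤ β.

These θ form an interval. If it is nonempty, its endpoints are coordinates of vertices of the three-dimensional polytope

  {(α,β,θ) : (α,β) ∈ K_H, α ≤ θ ≤ β}.

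The endpoints have polynomial bit length, because the vertices of K_H do.

So the set of thresholds at which A is HD is a finite Boolean combination of intervals with endpoints of polynomial bit length. If some real threshold fails, then a rational threshold of polynomial bit length fails. Quantifying universally over these thresholds and existentially over certificates gives Π₂ᵖ. ∎

### Proof of Theorem 4

Let N be a max-plus automaton on finite words, with initial and final states and possibly missing transitions. By [FJLPR17, Lemma 2], N is r-regret determinisable exactly when Eve has a finite-memory strategy that builds, on every accepted word, an accepting run within r of the heaviest accepting run.

Trim N, and assume its language is nonempty. Let it have n states and weights in [−W,W]. Build a total automaton A as follows.

- A new initial state leads to the initial states of N on a new letter ▷, with weight 0.
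- A new letter # leads from the final states to a sink ⊤. These transitions and the loops of ⊤ have weight 0.
- All missing transitions lead to a sink ⊥. These transitions and the loops of ⊥ have weight −W−1.

Suppose A is HD. By Corollary 12, Eve has a finite-memory strategy with regret at most some K. If N accepts u, then she must reach ⊤ on ▷u#, since otherwise her regret on ▷u#^k would be unbounded. So her run on u is accepting and within K of the optimum.

Conversely, suppose Eve has regret at most r in N. She follows the same strategy in A and moves to ⊤ when possible. Since N is trim, she avoids ⊥ as long as any run does.

Any run of N extends to an accepting run in fewer than n steps. So a run avoiding ⊥ is never more than r + 2nW ahead of hers. Once a run enters ⊥, it receives the minimum weight at every step and gains nothing on hers. Her regret in A is therefore bounded, and A is HD.

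Theorem 2 decides this in polynomial time. ∎
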